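# The degrees in which the Hasse norm principle always holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all integers $n$ such that the Hasse norm principle holds for every extension of number fields of degree $n$. They are the integers with no divisor in four explicit families. They are also exactly the degrees in which $H^1(k,\operatorname{Pic}\overline V)$ vanishes for a smooth compactification $V$ of every norm one torus.

## 1. Introduction

Let $K/k$ be a separable field extension of degree $n$. Let $\mathbf T=R^{(1)}_{K/k}(\mathbb G_m)$ be its norm one torus, and $V$ a smooth compactification of $\mathbf T$. If $k$ is a global field, the *Hasse norm principle* (HNP) is the vanishing of
$$\text{Ш}(K/k)=(k^\times\cap N_{K/k}\mathbb A_K^\times)/N_{K/k}K^\times .$$

### Previous results

- Bartels [1] proved the HNP for prime $n$.
- Hoshi, Kanai and Yamasaki [7] determined $H^1(k,\operatorname{Pic}\overline V)$ and the validity of the HNP for $n\le15$, $n\neq12$. This extended work of Kunyavskii ($n=4$) and Drakokhrust–Platonov ($n=6$). They later treated $n=12$ and $n=16$ [8], and Oki treated $n=p^2$ [13]. The HNP can fail in each of these composite degrees.
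- Oki [11, §1] posed the problem of determining all degrees in which the HNP can fail. As he recalls, it can fail whenever $n$ is not square-free. He proved that it can fail for square-free multiples of $p\ell$, where $p,\ell$ are primes and $2<\ell\mid p^2-1$. He also computed the $p$-part of Ш when $p$ exactly divides $n$ and the Galois group has a normal Sylow $p$-subgroup [11, 12]. Macedo and Newton [10] had found failures in degrees 30, 70 and 210.
- The HNP holds for $n=2p$ when $p$ is prime and $2p-1$ is not a prime power. This is reported in [4, §1], which cites a work entitled *The Hasse norm principle for extensions of degree $pq$*. I have not seen that work, and I claim no priority for degrees that are products of two primes.

### The new result

We solve Oki's problem for all $n$, with no hypothesis on the Galois group. Call the following integers **forbidden**:

- (F1) $p^2$, for $p$ prime;
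- (F2) $p\ell$, for primes $p,\ell$ with $\ell$ odd and $\ell\mid p^2-1$;
- (F3) $q+1$, for $q$ an odd prime power;
- (F4) $q^3+1$, for $q$ a prime power.

Call $n$ **good** if it has no forbidden divisor.

**Theorem 1.** *For a positive integer $n$ the following are equivalent.*

(a) *The HNP holds for every extension of number fields of degree $n$.*

(b) *$H^1(k,\operatorname{Pic}\overline V)=0$ for every field $k$ and every separable extension $K/k$ of degree $n$.*

(c) *$n$ is good.*

In particular, in a good degree the HNP and weak approximation for $\mathbf T$ hold over every global field. Over a local field we get $\mathbf T(k)/R=0$, by [3, Corollary 5]. When $n$ is not good, we construct a counterexample over some number field, not over a prescribed one.

The good composite numbers below 100 are
$$22,\ 34,\ 35,\ 46,\ 58,\ 77,\ 85,\ 86,\ 94 .$$
The answer is not determined by divisors with two prime factors. For example, $595=5\cdot7\cdot17$ and $638=2\cdot11\cdot29$ are good. But $374=2\cdot11\cdot17=373+1$ is not, although all its proper divisors are.

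Good numbers can have arbitrarily many prime factors. Choose primes $7\le p_1<p_2<\cdots$, all $\equiv3\pmod 4$, with $p_j\equiv2\pmod{p_i}$ for $i<j$. Their products clearly avoid (F1)–(F3). They also avoid (F4), since $8^a+1$ is either divisible by 9 or of the form $m^2+1$.

The proof uses the classification of finite simple groups, through a theorem of Li and Seress [9]. We use no machine computation.

## 2. Translation into group theory

Let $H$ be a subgroup of a finite group $G$. Call a homomorphism $H\to\mathbb Q/\mathbb Z$ **stable** if it agrees on any two elements of $H$ that are conjugate in $G$. Call it **global** if it extends to $G$.

**Theorem 2.** *An integer $n$ is good if and only if, whenever $[G:H]=n$, every stable homomorphism $H\to\mathbb Q/\mathbb Z$ is global.*

To deduce Theorem 1 we use three known facts. In them $L/k$ is Galois with group $G$, and $K=L^H$.

1. (Voskresenskii, Ono; see [7, §§1–3].) The group $H^1(k,\operatorname{Pic}\overline V)$ depends only on $(G,H)$. Over a global field its dual surjects onto $\text{Ш}(K/k)$. The kernel is the defect of weak approximation, and it vanishes if $L/k$ is unramified.
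2. (Drakokhrust–Platonov [5, Theorems 1–3 and Corollary 1]; see [7, §6].) Let $\Phi$ be generated by the elements $h^{-1}h'$ with $h,h'\in H$ conjugate in $G$. If $L/k$ is an unramified extension of number fields, then $\text{Ш}(K/k)$ surjects onto $(H\cap[G,G])/\Phi$. This map is an isomorphism if $[G:H]$ is square-free.
3. (Fröhlich [6].) Every finite group is the Galois group of an unramified extension of number fields.

The dual of $(H\cap[G,G])/\Phi$ is the group of stable homomorphisms modulo global ones. So Theorem 2 and these facts give (c)⇒(b) and (a)⇒(c). Fact 1 gives (b)⇒(a).

### Proof that goodness is necessary in Theorem 2

Replacing $(G,H)$ by $(G\times\mathbb Z/m,\,H\times0)$ multiplies the index by $m$. So it suffices to find a stable non-global homomorphism for each forbidden index.

(F1) Let $G$ be non-abelian of order $p^3$ and $H=Z(G)=[G,G]$. Any nonzero homomorphism on $H$ works.

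(F2) This example is Oki's. Choose $\sigma\in SL_2(p)$ of order $\ell$. Let $G=\mathbb F_p^2\rtimes\langle\sigma\rangle$, and let $H$ be a line not preserved by $\sigma$. Distinct elements of $H$ are not conjugate in $G$, and $H\le\mathbb F_p^2=[G,G]$. Any nonzero homomorphism on $H$ works.

(F3) Let $G=SL_2(q)$ and let $H$ be the stabilizer of a line. Take the quadratic character of the eigenvalue on that line. An element fixing two lines has eigenvalues $a,a^{-1}$ on them, so this homomorphism is stable. It is not global, because $G$ is generated by elements of odd order. This generalizes the entries 6T12, 10T26 and 14T30 of [7].

(F4) By (F1) we may assume $q>2$, so that $G=SU_3(q)$ is perfect. Let $H$ be the stabilizer of an isotropic line. The eigenvalue $a$ on that line maps $H$ onto $\mathbb F_{q^2}^\times$. The eigenvalue on any second fixed isotropic line is $a^{-q}$, and $(a^{-q})^{q-1}=a^{q-1}$. So $a^{q-1}$ gives a nonzero stable homomorphism. ∎

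The last two homomorphisms are familiar from Taylor's regular two-graphs and from the work of Iverson and Mixon on doubly transitive lines.

## 3. Conventions

It remains to prove sufficiency. For prime $n$ it follows from Bartels' theorem and facts 2 and 3. So **fix a good composite $n$**. The definition of goodness gives:

- (N1) $n$ is square-free and $3\nmid n$;
- (N2) $\gcd(n,r^2-1)\le2$ for every prime $r\mid n$;
- (N3) if $n$ is even, then $5\nmid n$ and $7\nmid n$.

Fix also a prime $p$. From now on a **character** is a homomorphism to $\mathbb Q_p/\mathbb Z_p$. It suffices to treat these. A character is determined by its values on $p$-elements.

We use two elementary facts without comment. A $p$-element has a fixed point on any invariant set of size prime to $p$. If a coset $gN$ has $p$-power order in $G/N$, then it contains the $p$-part of each of its elements.

Call a subgroup **large** if its index divides $n$. If a large subgroup $A$ normalizes a subgroup $S$, then $A\cap S$ is large in $S$.

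Let $Y$ be a transitive $G$-set and $\psi$ a character of a stabilizer $G_y$. Conjugation gives a character $\psi_{y'}$ of $G_{y'}$ for every $y'\in Y$. Let $\Gamma_\psi$ be the graph on $Y$ that joins $y$ and $y'$ when $\psi_y\ne\psi_{y'}$ on $G_{yy'}=G_y\cap G_{y'}$. Then $\psi$ is stable exactly when $\Gamma_\psi$ has no edges. Adding a global character to $\psi$ does not change the graph.

A **witness** is a $p$-element $g$ such that the values $\psi_y(g)$, for $y\in Y^g$, are not all equal. All fixed points of a witness lie in one component of $\Gamma_\psi$.

**Lemma 3.** *Suppose $p\nmid|Y|$, and let $N\trianglelefteq G$.*

(i) *If $N$ contains no witness, then some character of $G$ agrees with $\psi$ on $N_y$. In particular, a stable $\psi$ is global.*

(ii) *If $\psi$ vanishes on $N_y$, it induces a character $\bar\psi$ of $G_yN/N$. For a $p$-element $g$, the map $Y^g\to(N\backslash Y)^g$ is onto and preserves the values of the characters at $g$.*

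*Proof.* (i) Consider the normalized transfer $g\mapsto|Y|^{-1}\sum_i\psi_{y_i}(g^{m_i})$, where the $y_i$ represent the cycles of $g$ and the $m_i$ are their lengths. It is a character of $G$. For $g\in N_y$, the $i$-th term of the sum is $m_i\psi_y(g)$.

(ii) The $N$-orbits have size prime to $p$. ∎

By (i) we may **assume $p\mid n$**. Thus $p=2$ or $p\ge5$.

## 4. Large subgroups of simple groups

We use [9, Theorem 1] in the following form. A primitive group of square-free degree $d$ is either *affine*, meaning that $d$ is prime and the group lies in $AGL_1(d)$, or almost simple. In the second case, if $3\nmid d$, its socle is one of the following:

- $\mathrm{Alt}(c)$ acting on subsets of a fixed size, or $\mathrm{Alt}(2a)$ acting on bisections, with $a\in\{3,4,6,9,10,12,36\}$;
- a group of Lie type with parabolic point stabilizer;
- $PSL_2(q)$;
- $M_{11}$ ($d=11,55$), $M_{22}$ ($22,77$), $M_{23}$ ($23,253,506,1771$), $M_{24}$ ($1771$), or $J_1$ ($266,1045,1463,2926$).

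**Lemma 4.** *Let $T$ be the socle of a non-affine primitive group of degree $d\mid n$, and $T_z$ a point stabilizer in $T$. Then one of the following holds.*

(A) *$T=\mathrm{Alt}(c)$, acting on $m$-subsets with $1\le m<c/2$.*

(B) *$T$ is of Lie type and $T_z$ is parabolic.*

(C) *$(T,T_z,d)$ is $(PSL_2(11),\mathrm{Alt}(5),11)$, $(M_{11},M_{10},11)$, $(M_{22},PSL_3(4),22)$ or $(M_{23},M_{22},23)$.*

(D) *$n$ is odd, and $(T,T_z,d)$ is $(PSL_2(r^2),PGL_2(r),r(r^2+1)/2)$ with $r\ge5$ prime, $(M_{22},2^4{:}\mathrm{Alt}(6),77)$ or $(J_1,2\times\mathrm{Alt}(5),1463)$.*

*Proof.* The number $\frac12\binom{2a}a$ of bisections is divisible by 10 for $a=3,9$, by 6 for $a=6$, by 26 for $a=10,12$, and by 74 for $a=36$. These divisors are forbidden. For $a=4$ the action is a parabolic action of $SL_4(2)$. The omitted sporadic degrees are multiples of the forbidden numbers 14, 55 or 253.

Let $T=PSL_2(q)$ have characteristic $r$, with $T_z$ not parabolic. Then $r$ exactly divides $d$, and we use Dickson's list of subgroups. If $q=r$, then $d\in\{r,2r\}$ by (N2). This leaves $d=r\in\{5,7,11\}$, and these cases occur in (A), (B) and (C) respectively. If $q>r$, only $q=r^2$ with $T_z=PGL_2(r)$ and $r\geq5$ can give a good degree.

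In each case of (D), the number $2d$ has a forbidden divisor, so $n$ is odd. ∎

In the rest of §4 and in §5, **"Lie type" excludes groups isomorphic to an alternating group or to $PSL_2(q)$ with $q$ odd**, unless we say "in the usual sense". By Lemma 4, large maximal subgroups of groups of Lie type are parabolic.

Let $T$ be simple of Lie type over $\mathbb F_q$, of characteristic $r$. Fix opposite Borel subgroups $B$ and $B^-$. Put $R=O_r(B)$ and $C=B\cap B^-$, and let $W$ be the Weyl group. For a parabolic subgroup $P\ge B$, put $P^\circ=O^{r'}(P)$ and let $\pi_P:C\to P/P^\circ$ be the natural surjection.

We use a well-known lemma of Tits:
$$\text{if }R\le A\le T,\text{ then }P=N_T(A)\text{ is parabolic and }P^\circ\le A\le P. \tag{1}$$
Indeed, by the Bruhat decomposition $A$ is generated by $R$ and monomial elements $\dot w\in A$. If $w$ makes a simple root $\alpha$ negative, then $A$ contains both root groups $X_{\pm\alpha}$. By induction on length, $w$ is a product of reflections in simple roots with this property, and (1) follows.

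**Lemma 5.** *If $P<T$ is a large parabolic subgroup, then $[T:P]$ is odd and one of the following holds.*

(P1) *$T=PSL_c(q)$ with $c\ge3$, and $P$ stabilizes a flag with block sizes $c_1,\dots,c_j$, where $2j-1\le c$. If $q$ is odd, the $c_i$ are distinct. If $q\equiv2\pmod3$, at most one $c_i$ equals 1.*

(P2) *$q$ is even, $T=PSU_c(q)$ with $c\ge5$, and $P$ is the stabilizer of an isotropic point.*

(P3) *$q$ is even, and $T$ is symplectic of dimension $\ge4$ or orthogonal of dimension $\ge8$. In the orthogonal case, $P$ fixes no maximal totally singular subspace.*

(P4) *$q\ge8$ is even, and $T=SL_2(q)$ or $Sz(q)$.*

*Proof.* Consider first the exceptional groups other than $Sz(q)$. The order formulae show that every maximal parabolic has index divisible by $q^3+1$, except for the $D_5$-parabolics of $E_6$. Their index $(q^9-1)(q^8+q^4+1)/(q-1)$ is divisible by $(q^2+q+1)^2$. So none is large.

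In a polar space of Witt index $l$, the number of totally singular $m$-spaces is
$$\binom lm_Q\ \prod_{i=l-m}^{l-1}(Q^{i+e}+1) \tag{2}$$
by [2, Lemma 9.4.1]. Here $Q=q^2$ in the unitary case and $Q=q$ otherwise. We have $e=0,\frac12,1,1,\frac32,2$ for $O^+_{2l},U_{2l},Sp_{2l},O_{2l+1},U_{2l+1},O^-_{2l+2}$ respectively. For $O^+_{2l}$ and $m=l$ there are two orbits, each of half this size.

The factor with $i=l-1$ forces $q$ to be even. In the unitary case each factor of the product is divisible by $q+1$, so $m=1$, and (F4) excludes $c=3,4$. In the orthogonal case (F4) excludes $m=l$.

For $PSL_c(q)$, the index is divisible by the $q$-multinomial coefficient of any subfamily of the $c_i$. Two blocks of equal size $m$ contribute the factor $q^m+1$. This proves the last two claims of (P1).

If $2j-1>c$, then there are blocks of sizes $1,1,1$ or $1,1,2$. So $(q+1)(q^2+q+1)$ divides $n$. This contradicts (F3) for odd $q$ and (N1) for even $q$.

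Finally, the index is clearly odd if $q$ is even. For odd $q$ it is a product of cyclotomic values $\Phi_e(q)$ with $e\ge2$. Such a value is even only if $e$ is a power of 2, and then it equals the forbidden number $q^{e/2}+1$. ∎

**Lemma 6.** *Suppose $r\mid n$, and let $A\le T$ be large.*

(i) *If $A\ge R$ and $T\ne SL_c(2)$, then no quotient of $A$ is a transitive subgroup of $AGL_1(r)$.*

(ii) *If $r\mid[T:A]$, then $T=PSL_c(q)$ with $q\in\{r,r^2\}$. If moreover $n$ is even, then $[T:A]$ is even.*

*Proof.* (i) We may assume $A<T$. Take $P$ as in (1).

Suppose $q$ is a power of 4. By (N1), $A$ contains the Sylow 3-subgroup of $C$. Each root group admits a fixed-point-free automorphism of order 3 induced by $C$, as one sees inside $SL_2$ or $SU_3$. Hence $R\le[A,A]$, which suffices.

For other $q$ it suffices to show that $P^\circ$ is perfect. In case (P1) we have $q\ge5$, and at most one block has size 1. So $P^\circ$ is perfect.

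In the other cases $r=2$ and $3\mid q+1$. Suzuki groups are excluded by (N3), since $5\mid q^2+1$. For the rest, (2) shows that $3\mid[T:P]$ unless $T$ is orthogonal and $P$ is the stabilizer of a singular point. Then $P^\circ=q^{2m}{:}\Omega^\pm_{2m}(q)$ with $m\ge3$, which is perfect.

(ii) Take a maximal chain of subgroups from $T$ down to $A$. Let $A_2>A_1$ be the first step whose index is divisible by $r$. We may assume $R\le A_2<T$.

If $A_2$ acts on $A_2/A_1$ as an affine group, then $T=SL_c(2)$ by (i), and we are done.

Otherwise the socle $S$ of this action is a composition factor of $A_2$. So $S$ is of Lie type in the usual sense, in characteristic $r$. Since $r$ divides the degree, Lemma 4 gives either $S=PSL_2(r)$ of degree $r\in\{5,7,11\}$, or $S=PSL_2(r^2)$ as in (D). Thus $q$ is odd, we are in case (P1), and $S=PSL_2(q)$.

If $n$ is even, then $q=11$. If $[T:A_2]$ were odd, $A_2$ would contain a Sylow 2-subgroup of its parabolic normalizer. It would then induce $PGL_2(11)$ on $S$. But $PGL_2(11)$ has no subgroup of index 11. ∎

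**Lemma 7.** *Let $P,P'\ge B$ be proper large parabolic subgroups.*

(i) *In cases (P1) and (P2), there is $w\in W$ such that $t\mapsto(\pi_P(t),\pi_{P'}(t^w))$ maps $C$ onto $P/P^\circ\times P'/P'^\circ$.*

(ii) *In cases (P3) and (P4), there is $w\in W$ with $\pi_P(t^w)=\pi_P(t)^{-1}$ for all $t\in C$.*

(iii) *Let $p\ne r$ and let $\theta$ be a character of $P$ of order $p$. If $\langle\theta|_C\rangle$ is $W$-invariant, then we are in case (P4).*

*Proof.* (i) Work in $SL_c(q)$ or $SU_c(q)$. In case (P2), $\pi_P$ is the eigenvalue on the isotropic point. Since $c\ge5$, the first two diagonal entries of an element of $C$ are arbitrary. Take $w$ interchanging them.

In case (P1) we have $c\ge j+j'-1$. We claim that there is a connected bipartite multigraph with degrees $c_1,\dots,c_j$ on one side and $c'_1,\dots,c'_{j'}$ on the other. A disconnected multigraph with these degrees has $c$ edges, so it contains a cycle. Exchanging endpoints between an edge of that cycle and an edge of another component reduces the number of components. This proves the claim.

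Label the edges by the basis vectors. The two sides then define coordinate flags of the two given types. A diagonal matrix assigns a value in $\mathbb F_q^\times$ to each edge, and its block determinants are the products at the vertices. Using a spanning tree, we can prescribe these products arbitrarily, subject to their total product being 1 on each side.

(ii) In case (P4), $W$ inverts $C$. In case (P3), the eigenvalues $t_1,\dots,t_l$ on the first half of a hyperbolic basis map $C$ onto $(\mathbb F_q^\times)^l$. The map $\pi_P$ records the determinants on the successive quotients of a totally singular flag. The group $W$ acts on the $t_i$ by all signed permutations, except that only even sign changes occur for $O^+_{2l}$. In that case $\pi_P$ does not involve $t_l$. This proves (ii).

(iii) Part (i) excludes (P1) and (P2). In case (P3), $p$ is odd and the signed permutation action on $\mathbb F_p^l$ has no invariant line. ∎

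## 5. Four properties of simple groups

Call a large subgroup $A<T$ **critical** if there is a subgroup $A_1$, with $A<A_1\le T$ and $p\mid[A_1:A]$, such that $A_1$ induces on $A_1/A$ a normal subgroup of a primitive group.

**Proposition 8.** *Let $T$ be a non-abelian simple group.*

(S1) *Let $Y$ be a transitive $T$-set of size dividing $n/p$, and $\psi\ne0$ a character of $T_y$. Then $\Gamma_\psi$ is connected.*

(S2) *Let $A$ be critical. A stable character of $A$ that extends to every proper subgroup of $T$ containing $A$ is zero.*

(S3) *Let $T\trianglelefteq E=T\langle g\rangle$, where $g$ is a $p$-element. Let $O,O'$ be $E$-sets on which $T$ is transitive with critical stabilizers. Then some element of $gT$ has a fixed point on $O\times O'$, unless $T$ is as in (P4) and $p\mid q-1$.*

(S4) *Let $p\ge5$, and suppose that a subgroup of index dividing $n/p$ has a nonzero character. Then $T$ is of Lie type with $r\ne p$, and all its large subgroups have index prime to $r$.*

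We may assume that $T$ has a proper large subgroup. In (S3) we write $O=T/A$ and $O'=T/A'$. The required conclusion is that $g$ preserves some $T$-orbit on $O\times O'$. We first treat two general situations.

### 5.1. Quiet groups

Call $T$ *quiet* if $p\nmid|\mathrm{Out}\,T|$ and no large subgroup that is maximal, or of index prime to $p$, has a nonzero character. For such $T$, (S1) and (S4) are vacuous and (S2) is immediate.

For (S3), we may choose $g$ in its coset so that it centralizes $T$. It then acts on $O$ as a $p$-element of $N_T(A)/A$. This group has order prime to $p$, since otherwise a large subgroup of index prime to $p$ would have a quotient of order $p$. So $g$ acts trivially on $O$, and likewise on $O'$.

### 5.2. Toral groups

Call $T$ *toral* if it is of Lie type with $r\neq p$, and all critical subgroups and all large subgroups of index prime to $p$ contain a Sylow $r$-subgroup. We prove (S1)–(S3) for such $T$.

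Let $A\ge R$ be large and let $\chi\ne0$ be a character of $A$. It factors through $A/P^\circ$. Choose $a\in A/P^\circ$ with $\chi(a)\ne0$. Lemma 7 gives $t\in C$ and $w\in W$ with $\pi_P(t)=a$ and with $\pi_P(t^w)$ equal to $1$ or $a^{-1}$. The second alternative is used only when $p$ is odd. Hence the $p$-part of $t$ is a witness. This proves (S2).

Suppose also that $p\nmid[T:A]$. Then $A$ contains the Sylow $p$-subgroup of $C$. So the witness fixes $\dot wA$ for every monomial element $\dot w$. The stabilizer of the component containing these points contains $R$ and every $\dot w$, so it is $T$. This proves (S1).

For (S3), take $A,A'\ge R$, and choose $g$ in its coset to normalize $B$ and $B^-$. It induces no diagram symmetry. This is clear for $p\ge5$. For $p=2$ we are in case (P1) with distinct block sizes, and $g$ preserves the conjugacy class of $N_T(A)$. Hence $g$ normalizes $wRw^{-1}$ for every $w\in W$.

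So $g$ preserves the product of the fixed set of $R$ on $O$ and the fixed set of $wRw^{-1}$ on $O'$. As a $C$-set this product is
$$C/(C\cap A)\ \times\ C/w(C\cap A')w^{-1}.$$
If its number of $C$-orbits is prime to $p$ for some $w$, then $g$ preserves one of them and we are done.

Otherwise, for every $w$ some character of $C$ of order $p$ kills both $C\cap A$ and $w(C\cap A')w^{-1}$. Both subgroups have square-free index. So the characters killing $C\cap A$ form a group of order $p$, and this group is $W$-invariant. By Lemma 7(iii) we are in case (P4), and $p$ divides $|C|=q-1$.

### 5.3. The case $p\ge5$

Call a finite group *inert* if no large subgroup has a composition factor of order $p$. An extension of inert groups is inert. A non-abelian simple group is inert if its large maximal subgroups are.

By Lemma 4 and induction on the order, the following groups are therefore inert:

- the alternating groups;
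- $PSL_2(q)$ with $q$ odd;
- the sporadic groups (note that $PSL_3(4)$ has no proper large subgroup);
- $PSL_c(q)$ with $p\nmid q(q-1)$.

If $T$ belongs to one of the first three families, then $\mathrm{Out}\,T$ is a 2-group. For $PSL_2(q)$ this holds because a proper large subgroup forces $q\in\{r,r^2\}$. So $T$ is quiet.

Now let $T$ be of Lie type. Suppose that some large subgroup has index divisible by $r$. By Lemma 6(ii), $T=PSL_c(q)$ with $q\in\{r,r^2\}$. By (N2), $p\nmid q-1$, so $p\nmid|\mathrm{Out}\,T|$. Then $T$ is quiet, by inertness if $p\ne r$ and by Lemma 6(i) if $p=r$.

Suppose finally that all large subgroups have index prime to $r$. If $p\ne r$, then $T$ is toral and (S4) holds. If $p=r$, there are no critical subgroups, and by Lemma 6(i) no large subgroup has a nonzero character.

### 5.4. The case $p=2$, with $T$ of Lie type

By Lemma 6(ii), every large subgroup of odd index contains a Sylow $r$-subgroup.

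Let $A$ be critical, with $A_1$ as in the definition. Then $A_1$ has odd index, so its non-abelian composition factors are of Lie type in the usual sense. By Lemmas 4 and 5 and (N3), a non-affine primitive group of even degree dividing $n$ has socle $M_{22}$ or $\mathrm{Alt}(c)$ with $c\ge11$. Such a socle is not a composition factor of $A_1$. Hence $[A_1:A]=2$.

It follows that $T$ is toral if $r$ is odd. If $r=2$, Lemma 6(i) shows that there is nothing to prove unless $T=SL_c(2)$.

Let $T=SL_c(2)$. Its large subgroups of odd index are parabolic. Such a subgroup $P$ has at most one block of size 1. It has at most one block of size 2, since $\binom42_2=35$. So $P$ has a nonzero character only if it has a block of size 2. That character is then unique: it is the sign of $GL_2(2)=\mathrm{Sym}(3)$. Every critical subgroup is the kernel of such a sign character, and (S2) follows.

Consider two coordinate flags, each with one block of size 2, and suppose that these two blocks are different sets of basis vectors. If $\{a,b\}$ is the first of them, then one of the transvections $1+E_{ab}$, $1+E_{ba}$ stabilizes both flags. Its sign is nontrivial for the first flag and trivial for the second. By symmetry, the two signs are independent on the common stabilizer.

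In (S1), all coordinate flags of the given type therefore lie in one component. Its stabilizer contains $P$ and $W$, so it is $T$.

The same independence proves (S3) if $g$ induces an inner automorphism. Indeed, we may then assume that $g$ centralizes $T$, and the points of $O\times O'$ above such a pair of flags lie in a single $T$-orbit.

Suppose that $g$ induces an outer automorphism. Then the sequence of block sizes of $N_T(A)$ is a palindrome. So there are two blocks of some size $m\neq2$, as well as a block of size 2. If $3\nmid m$, then $7\mid\binom{m+2}2_2$, contrary to (N3). If $3\mid m$, then the factor $2^m+1$ of $\binom{2m}m_2$ is forbidden. So this case does not occur.

### 5.5. The case $p=2$, with $T=\mathrm{Alt}(c)$

By (N1) and (N3), $c\ge11$.

*Every large subgroup $A$ contains $\mathrm{Alt}(\Delta)$ for each of its orbits $\Delta$.* The subgroup $A\cap\mathrm{Alt}(\Delta)$ is large in $\mathrm{Alt}(\Delta)$, which settles the case $|\Delta|\le10$. It is also normalized by the group $A^\Delta$ induced on $\Delta$, which settles the case $A^\Delta\ge\mathrm{Alt}(\Delta)$. In the remaining case, take a maximal subgroup of $A^\Delta\mathrm{Alt}(\Delta)$ containing $A^\Delta$. It is large, core-free and transitive on $\Delta$, contrary to Lemma 4.

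Put $A^\circ=\prod\mathrm{Alt}(\Delta)$. Every character of $A$ kills $A^\circ$. At most one orbit has size 2 or 3, since none of $6,10,20$ divides $n$.

Each nontrivial coset of $A^\circ$ in $A$ contains a product $\tau$ of $2u$ transpositions lying in distinct orbits. At least $2u-1\ge u$ of these orbits have size $\ge4$. So $\tau$ is $T$-conjugate to an element of $A^\circ$. This proves (S2).

If $A$ has odd index, it is the whole even part of a Young subgroup. A nonzero character then has a double transposition $\tau$ as a witness. If the graph were disconnected, Lemma 4 would give a $T$-map from $Y$ to the $m$-subsets, for some $1\le m<c/2$, constant on components. But $\tau$ fixes at least two $m$-subsets, and it has a fixed point above each. This contradiction proves (S1).

For (S3), let $A^*$ be the stabilizer in $T$ of the unordered partition into $A$-orbits. By the italicized claim, $A^*$ preserves every $A$-orbit of size $\ge2$. Also $A$ has at most two fixed points, by (N1). So $A^*$ is the even part of a Young subgroup. Moreover $A$ is the kernel of a character $\lambda$ of $A^*$, given by the sign on a union of parts. Possibly $\lambda=0$.

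If $\lambda\ne0$, choose parts $\Delta_1,\Delta_2$ with $|\Delta_1|\ge4$ and $|\Delta_2|\ge2$, exactly one of which lies in that union. If $\lambda=0$, choose only a part $\Delta_1$ with $|\Delta_1|\geq4$. Do the same for $A'$. After conjugating, we may assume
$$\{1,2,3,4\}\subseteq\Delta_1,\quad\{5,6\}\subseteq\Delta_2,\quad\{1,2,5,6\}\subseteq\Delta_1',\quad\{3,4\}\subseteq\Delta_2',$$
omitting the conditions on parts that were not chosen.

The transposition $(12)$ fixes this pair of partitions. So the $T$-orbit of the pair is invariant under $\mathrm{Aut}\,T=\mathrm{Sym}(c)$. The elements $(12)(56)$ and $(12)(34)$, used when $\lambda\neq0$ and $\lambda'\neq0$ respectively, show that the preimage of this orbit in $O\times O'$ is a single $T$-orbit. That orbit is therefore preserved by $g$.

### 5.6. The remaining groups for $p=2$

These are the groups in (C). For $PSL_2(11)$ and $M_{23}$, the proper large subgroups are perfect and of odd index, so there is nothing to prove.

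For $M_{22}$, the proper large subgroups form one class of perfect subgroups of index 22. In (S3), $T$ has two orbits on $O\times O'$. They have different sizes, so $g$ preserves both.

For $M_{11}$, the proper large subgroups are $M_{10}$ and its perfect subgroup $\mathrm{Alt}(6)$ of index 2. So (S2) holds. The nonzero character $\psi$ of $M_{10}$ is not stable, by Lemma 3. By double transitivity $\Gamma_\psi$ is complete, which gives (S1).

For $y\ne y'$, the characters $\psi_y$ and $\psi_{y'}$ are nonzero on $T_{yy'}$, since $\mathrm{Alt}(6)$ is transitive on the other ten points. Being distinct, they are independent. Since $\mathrm{Out}\,M_{11}=1$, (S3) follows as in §5.4.

This completes the proof of Proposition 8. ∎

## 6. Actions of degree prime to $p$

In this section $G$ is any finite group, $Y$ is a transitive $G$-set of size dividing $n/p$, and $\psi$ is a character of $G_y$ that is **not stable**.

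**Proposition 9.** *The graph $\Gamma_\psi$ is connected.*

*Proof.* Suppose not. Then there is a $G$-map $Y\to Z$, constant on components, with $Z$ primitive and $|Z|>1$. A $p$-element has a fixed point above each of its fixed points on $Z$. So no witness fixes two points of $Z$.

In particular, the kernel of the action on $Z$ contains no witness. By Lemma 3, we may subtract a global character and divide by this kernel. So assume that $G$ is faithful on $Z$, and let $T$ be its socle.

If $\psi$ is nonzero on $T_y$, then $T$ is non-abelian, and by (S1) the orbit $Ty$ lies in one component. This is impossible, since $T$ is transitive on $Z$.

So $\psi$ descends to a character $\bar\psi$ of $G_yT/T$, which is not stable. Hence $G/T$ is non-abelian, and we are in case (B) of Lemma 4. A witness for $\bar\psi$ lifts to a $p$-element $g$ normalizing two opposite Borel subgroups of $T$. By Lemma 3(ii), $g$ is a witness for $\psi$.

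Each of these Borel subgroups fixes exactly one point of $Z$. The two points are distinct, since the two subgroups generate $T$. The witness $g$ fixes both, a contradiction. ∎

**Proposition 10.** *Suppose $p\ge5$ and $p\psi=0$. Let $G_0\ge G_y$ have index at most 2 in $G$. Call two points of $Y$ opposite if $G_0=G$ or if they lie in different $G_0$-orbits. Then there are opposite points $y,y'$ and an element $g\in G_{yy'}$ with*
$$\psi_{y'}(g)=-\psi_y(g)\ne0 .$$

*Proof.* Take a counterexample with $|G|$ minimal. For opposite $y,y'$, the image of $(\psi_y,\psi_{y'}):G_{yy'}\to\mathbb F_p^2$ omits $(1,-1)$. So $\psi_y$ and $\psi_{y'}$ are linearly dependent on $G_{yy'}$.

Let $N\le G_0$ be a minimal normal subgroup of $G$. By minimality and Lemma 3(ii), $\psi$ is nonzero on $N_y$.

*Suppose $N$ is abelian.* Then $N$ is a $p$-group and acts trivially on $Y$. The nonzero characters $\psi_y|_N$ are all proportional. Their common kernel is normal in $G$, so $|N|=p$. The action $\varepsilon:G\to\mathrm{Aut}\,N=\mathbb F_p^\times$ is trivial on $G_y$, so $\varepsilon^2=1$ by (N2).

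If $\varepsilon\ne1$, then $G_0$ equals $G$ or $\ker\varepsilon$, because $4\nmid n$. Hence $\psi_{y'}=-\psi_y$ on $N$ for some opposite pair, a contradiction.

If $\varepsilon=1$, linear dependence gives $\psi_y=\psi_{y'}$ on $G_{yy'}$ for all opposite pairs. Every $p$-element has a fixed point in each $G_0$-orbit. So $\psi$ is stable, again a contradiction.

*Suppose $N=T_1\times\dots\times T_m$ is non-abelian.* The group $N_y$ has a normal series whose factors are subgroups of the $T_i$, with indices multiplying to $[N:N_y]$. One of these factors has a nonzero character. By (S4), the $T_i$ are of Lie type with $r\ne p$, and $r\nmid[N:N_y]$.

Write $R,C,B,B^-,W$ for the products of the corresponding groups of the factors, chosen so that $R\le N_y$. By (1), $P^\circ\le N_y\le P$ for a product $P$ of large parabolic subgroups. So the Sylow $p$-subgroup $U$ of $C$ fixes $y$, and $\psi_y|_U\ne0$.

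The same holds at every point of $F=Y^R$, and at the translates of these points by monomial elements of $N$. The set $F$ meets every $N$-orbit. By linear dependence, all these characters of $U$ therefore span a single line $\Lambda$.

The group $J=N_G(B)\cap N_G(B^-)$ is transitive on $F$, by Sylow's theorem and the equality $N_G(R)=JR$. Moreover $|F|=|N\backslash Y|\,[P:N_y]$ divides $n$. Since $J_y$ acts trivially on $\Lambda$, (N2) shows that $J$ acts on $\Lambda$ by $\pm1$. So $\psi_{y'}=\pm\psi_y$ on $U$ for opposite $y,y'\in F$. In our counterexample the sign must be $+$.

Finally, $\Lambda$ is $W$-invariant, and $\psi|_{N_y}$ extends to a character of $P$ of order $p$. Apply Lemma 7(iii) to a factor on which this character is nonzero. It shows that the $T_i$ are as in (P4). So some $w\in N$ inverts $C$. Then $wy$ and $y'$ are opposite, and $\psi_{wy}=-\psi_{y'}\neq0$ on $U$. This is a contradiction. ∎

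## 7. Proof of sufficiency in Theorem 2

Suppose that there is a transitive $G$-set $X$, of size dividing $n$, with a stable non-global character $\chi$ of $G_x$. Choose one with $|G|+|X|$ minimal. By Lemma 3, $p$ divides $|X|$. We are free to subtract global characters from $\chi$.

Let $S$ be a Sylow $p$-subgroup of $G$ containing a Sylow $p$-subgroup of $G_x$. Then $[S:S_x]=p$.

**Step 1. The action is faithful.**

By stability, $\chi|_{S_x}$ is $S$-invariant. Since $S/S_x$ is cyclic, it extends to $S$. Apply Lemma 3(i) to this extension, the $G$-set $G/S$, and the kernel of the action on $X$. We obtain a character of $G$ that agrees with $\chi$ on that kernel. Subtract it and pass to the quotient. By minimality, the kernel is trivial.

**Step 2. If $G_x<M\le G$, then $p\mid[M:G_x]$.**

Otherwise $\chi$ extends to $M$, by Lemma 3. A $p$-element fixing two points of $G/M$ fixes points of $X$ above both. So the extension is stable, and it is global by minimality. This is a contradiction. (Compare the reductions in [10].)

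Let $N$ be a minimal normal subgroup of $G$, and put $Y=N\backslash X$. Write $X_y$ for the orbit corresponding to $y\in Y$. By Steps 1 and 2, $p$ divides $|X_y|$. Hence $|Y|$ divides $n/p$.

**Step 3. We may assume that $\chi$ vanishes on $N_x$.**

Suppose $N$ is non-abelian. If $N\ne G$, then by minimality $\chi|_{N_x}$ extends to the perfect group $N$, so it is zero. If $N=G$, then $G$ is simple and $G_x$ is critical by Step 2. Minimality and (S2) then give $\chi=0$.

Suppose $N$ is abelian. It is an elementary abelian $p$-group, and the subgroups $N_x$ are hyperplanes with trivial intersection. There is nothing to prove if $|N|=p$, so let $|N|>p$.

For $x\in X_y$, the extensions of $\chi_x|_{N_x}$ to $N$ form an affine line $\Lambda_y$ in the dual space of $N$. By stability, any two of these lines meet. The group $G$ permutes them transitively. Their number $s$ is at least 2 and divides $|Y|$.

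Lines that meet pairwise are concurrent or coplanar. If ours are not concurrent, then $s\ge3$. In that case $\dim N=2$, because their directions span the dual space. So $s$ divides $|GL_2(p)|$. As $s$ is square-free and prime to $p$, it divides $p^2-1$, contrary to (N2). (This is the rank two obstruction that Oki [12] found for normal Sylow subgroups.)

So the lines have a unique common point $\theta$, which is $G$-invariant. The characters $\theta$ and $\chi$ glue to a character of $G_y=NG_x$. By Lemma 3(i), $\theta$ extends to $G$. Subtracting this extension completes Step 3.

Now $\chi$ extends to a character $\psi$ of $G_y$ that vanishes on $N$. By Lemma 3, $\psi$ is not stable. So **$\Gamma_\psi$ is connected**, by Proposition 9. On the other hand, the stability of $\chi$ gives:

> (∗) If some element of $gN$ has fixed points in both $X_y$ and $X_{y'}$, then $\psi_y(g)=\psi_{y'}(g)$.

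We derive a contradiction for each type of $N$.

**Step 4. The case where $N$ is abelian and $|N|>p$.**

If two orbits $X_y$ and $X_{y'}$ have different stabilizer hyperplanes, then $N$ is transitive on $X_y\times X_{y'}$. By (∗), $y$ and $y'$ are not adjacent. Since the hyperplanes are not all equal, $\Gamma_\psi$ is disconnected, a contradiction.

**Step 5. The case $|N|=p$.**

Here $S=N\times S_x$. By Gaschütz's theorem, $G=N\rtimes L$ for some subgroup $L$. The group $L_y$ acts on $X_y$ through $AGL_1(p)$. If this action is intransitive, it has a fixed point, and then (∗) shows that $\psi$ is stable. So $L$ is transitive on $X$.

By minimality, $\chi|_{L_x}$ extends to $L=G/N$. After subtracting this extension, the nonzero character $\psi|_{L_y}$ has kernel $L_x$, of index $p$ in $L_y$. Thus $p\psi=0$, and $L_y$ acts on $X_y$ by translations. So for each $y$ there is an isomorphism $\iota_y:\frac1p\mathbb Z/\mathbb Z\to N$ such that every $g\in L_y$ acts on $X_y$ as $\iota_y(\psi_y(g))$.

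In particular $G_y\le G_0:=C_G(N)$. By (N2), $[G:G_0]\le2$.

If $G=G_0$, then $G=N\times L$. The character $\nu g\mapsto-\iota_y^{-1}(\nu)$, for $\nu\in N$ and $g\in L$, extends $\chi$. This is a contradiction.

Otherwise $p\ge5$, and $\iota_{y'}(a)=\iota_y(-a)$ whenever $y,y'$ lie in different $G_0$-orbits. Proposition 10 gives such a pair and an element $g\in L_{yy'}$ with $\psi_{y'}(g)=-\psi_y(g)\ne0$. Then $g$ acts on $X_y$ and on $X_{y'}$ as the same element $\nu\in N$. The element $\nu^{-1}g$ contradicts (∗).

**Step 6. The case where $N$ is non-abelian: reduction to rank one.**

Let $T$ be a simple factor of $N$ that moves $x$. The projection of $N_x$ to $T$ is proper. Otherwise $T_x$ would be normal in $T$, hence trivial, and then $4\mid n$.

The indices of these proper projections have a square-free product, so they are distinct. Hence $G_x$, and therefore $G_y$, normalizes each factor $T$ that moves $x$.

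Let $M$ be a minimal overgroup of $G_x$ in $G_xT$. Then $M\cap T$ is normal in $M$ and transitive on $M/G_x$. So $T_x$ is critical, by Step 2. In particular, the number of $T$-orbits on $X_y$ is prime to $p$.

Let $y,y'$ be adjacent, and let $g\in G_{yy'}$ be a $p$-element with $\psi_y(g)\ne\psi_{y'}(g)$. Choose $g$ in its $N$-coset so that it fixes a point of $X_{y'}$. Let $T$ be a factor acting nontrivially on $X_y$. Then $g$ preserves some $T$-orbit $O\subseteq X_y$.

If $T$ acted trivially on $X_{y'}$, a suitable element of $gT$ would contradict (∗). So $T$ acts nontrivially on $X_{y'}$ as well, and $g$ preserves some $T$-orbit $O'\subseteq X_{y'}$. By (S3) and (∗), $T$ is as in (P4) and $p\mid q-1$. In particular $p\ge5$.

By Lemma 6(ii) and (1), $N_x$ projects into a Borel subgroup of each factor that moves $x$. Since $n$ is square-free, there is only one such factor. We have just seen that it is the same for adjacent points of $Y$. As $\Gamma_\psi$ is connected and $G$ is faithful, $N=T$.

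**Step 7. The rank one case.**

Choose $B$ with $R\le N_x\le B$. The group $G_x$ normalizes $B$. The quotient $B/N_x$ is cyclic, of order divisible by $p$. By Step 2 its order is exactly $p$.

Put $J=N_G(B)\cap N_G(B^-)$. Then $JN=G$ and $J\cap N=C$. The proper subgroup $J$ is transitive on $X^R$. Each set $F_y=X_y^R$ has $p$ points, permuted transitively by $C$. So $|X^R|=p|Y|$ divides $n$, and by minimality $\chi|_{J_x}$ extends to a character $\eta$ of $J$.

If $\eta$ vanished on $C$, it would give a character of $J/C=G/N$ extending $\psi$. Hence $\eta|_C$ has order $p$, and the kernel of $\psi_y-\eta$ on $J_y=CJ_x$ is exactly $J_x$. Thus, for every $y\in Y$,
$$g\in J_y\text{ fixes }F_y\text{ pointwise}\iff\eta(g)=\psi_y(g). \tag{3}$$

Let $w\in N$ be an involution interchanging $B$ and $B^-$. It normalizes $J$, inverts $C$, and acts trivially on $J/C$. So $\frac12(\eta+\eta^w)$ is a character of $J/C=G/N$. After subtracting it from $\chi$, $\psi$ and $\eta$, we have $\eta^w=-\eta$.

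The character $p\eta$ vanishes on $C$, so it is also $w$-invariant. Therefore $p\eta=0$, and hence $p\psi=0$.

Apply Proposition 10 with $G_0=G$. It gives $y,y'$ and $g\in G_{yy'}$ with $\psi_{y'}(g)=-\psi_y(g)\ne0$. Since $JN=G$ and $\eta|_C\ne0$, we can choose $g$ in its $N$-coset so that $g\in J$ and $\eta(g)=\psi_y(g)$. Then
$$\eta(w^{-1}gw)=-\psi_y(g)=\psi_{y'}(w^{-1}gw).$$
By (3), $g$ fixes both $F_y\subseteq X_y$ and $wF_{y'}\subseteq X_{y'}$ pointwise. This contradicts (∗).

Every case leads to a contradiction. This proves Theorem 2, and hence Theorem 1. ∎
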